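# On eigenvalues of the Schrödinger operator as functions of one coefficient of a polynomial potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson and Gabrielov proved that the spectral locus of a polynomial potential of degree $d$ is irreducible when all $d-1$ coefficients vary. We show that one coefficient is enough. It may be any coefficient, and the others may be fixed at any complex values. There are exactly two kinds of exceptions, caused by parity and by quasi-exact solvability, and in both the spectral curve has exactly two components. This also answers a question of Eremenko and Gabrielov on the quasi-exactly solvable quartic.

## 1. Introduction

Consider the equation
$$-y''+P_\alpha(z)y=\lambda y,\qquad P_\alpha(z)=z^d+\alpha_{d-1}z^{d-1}+\dots+\alpha_1z,\quad d\ge3. \tag{1}$$
Put $n=d+2$. The *Stokes sectors* are $S_p=\{|\arg z-2\pi p/n|<\pi/n\}$, with $p$ taken modulo $n$. A solution is *subdominant* in $S_p$ if it tends to zero along the rays of $S_p$. For two distinct non-adjacent sectors we require that
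$$y \text{ is subdominant in } S_j \text{ and } S_k. \tag{2}$$

Choose $m$ with $1\le m\le d-1$, and fix all coefficients except $a=\alpha_m$. The *spectral curve* $Z$ is the set of $(a,\lambda)\in\mathbf C^2$ for which (1), (2) has a solution $y\ne0$. It is the zero set of an entire function [Si]. If $Z$ is irreducible, all eigenvalues are branches of one analytic function of $a$.

Our main results are the following.

**Theorem 1.** *The curve $Z$ is irreducible, except in the two cases below, in each of which it has exactly two irreducible components.*

*(a) The numbers $d$ and $m$ are even, $\alpha_p=0$ for all odd $p$, and $S_k=-S_j$. The components correspond to even and odd eigenfunctions.*

*(b) We have $d=2m$, $j\equiv k \pmod 2$ and*
$$P_\alpha(z)=z^{2m}+az^m-(-1)^jJmz^{m-1},$$
*where $J=1$ if $m\ge3$, and $J$ is any positive integer if $m=2$. One component is algebraic and corresponds to elementary eigenfunctions. The other is transcendental.*

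**Corollary 2.** *Let two or more coefficients vary independently, and fix the others. The spectral locus is irreducible, unless all potentials of the family are even and $S_k=-S_j$. In that case it has two components.*

For example, the spectral curve of $P(z)+az$ is irreducible for every monic $P$ of degree at least three and every condition (2). We do not treat lines in the parameter space that are not parallel to a coordinate axis.

The proof studies $Z$ near infinity. Every transcendental component must pass through certain regions there, and in these regions $Z$ is close to an explicit curve.

### 1.1. Some previous results

Bender and Wu [BW] discovered that the eigenvalues of $z^4+az^2$ of a given parity are analytic continuations of each other. Eremenko and Gabrielov proved this in [EG1]. In [EG2] they treated the cubic, and the algebraic parts of the spectra of the quasi-exactly solvable quartic and sextic.

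In arbitrary degree, the components were found in [AG] for the family of all potentials, and in [A] for the family of all even potentials. These proofs use the Nevanlinna parametrization, which requires a family described by conditions on asymptotic values. Corollary 2 contains both results for two boundary conditions. Theorem 1(a) extends the theorem of [EG1] to $z^d+az^m$ for all even $d>m$.

For $m=2$, case (b) is the quartic of Bender and Boettcher [BB]. Irreducibility of the non-elementary part of its spectral curve is stated as an open question in [EG4], after Theorem 3. Theorem 1 gives a positive answer.

Several ideas below come from earlier work. The WKB description of level crossings goes back to [BW], see also [DDP]. Cross-ratios with exponential asymptotics appear in [GMN]. Lemma 5 is a variant of the singular perturbation results of [EG3]. Irreducibility of Bloch varieties is deduced from their behavior at infinity in [KT].

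## 2. Preliminaries

We label the sectors so that $s=k-j$ satisfies $2\le s\le n/2$, and put
$$\sigma=s(m+2)/n,\qquad d'=d/\gcd(d,m).$$
A component always means an irreducible component.

For large $T>0$ set $z=Tx$, $a=T^{d-m}A$, $\lambda=T^d\Lambda$ and $h=T^{-n/2}$. Equation (1) becomes
$$h^2y''=q_Ty,\qquad q_T=q+\sum_{p\ne m}\alpha_pT^{p-d}x^p,\qquad q=x^d+Ax^m-\Lambda. \tag{3}$$
For each $T$ we thus regard $Z$ as a set of trinomials $q$. Limits of holomorphic functions are locally uniform, so they may be differentiated.

Sometimes we rotate $x$ so that the bisectors of $S_j,S_k$ have arguments $\mp\pi s/n$. In this *symmetric position* the leading coefficient of $q$ is $(-1)^s$.

### 2.1. Canonical paths

We recall some standard notions, see [F]. Let $\Phi=\int\sqrt q\,dx$. The level curves of $\operatorname{Re}\Phi$ issuing from a zero of $q$ are the *Stokes lines*. At a zero of order $g$ they bound $g+2$ *local sectors*.

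A *marked point* is either a point where $q\ne0$ or an *end* $\infty_p$. A path to $\infty_p$ is eventually a ray in $S_p$. A piecewise smooth path is *canonical* if its interior avoids the zeros of $q$ and $\operatorname{Re}\Phi$ has non-zero derivative of constant sign there.

Canonical paths between marked points remain canonical when the lower coefficients change slightly. Two canonical paths leaving a zero through adjacent local sectors can be merged by a small detour. A canonical path to $\infty_p$ can be redirected, far out, onto any ray of $S_p$. Adjacent ends are joined by canonical paths outside any disc.

Each end $\infty_p$ has a maximal zero-free domain $\Pi_p$ that $\Phi$ maps onto a right half-plane. Its boundary contains a zero.

**Lemma 3.** *(I) If $q$ has simple zeros and no Stokes line joins two of them, then any two ends are joined by a canonical path.*

*(II) Let $q=x^g-\Lambda$, $\Lambda\ne0$. For $g\ge3$, two given ends are joined by a canonical path unless $\Lambda$ lies on one exceptional ray. For $g\ge2$, the boundary $\partial\Pi_0$ contains only one zero unless $\Lambda<0$.*

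*Proof.* (I) The Stokes lines cut the plane into strips and half-planes. These form the edges of a tree whose vertices are the zeros. Follow the tree from one end to the other, and note that any two local sectors at a simple zero are adjacent.

(II) In the metric $|d\Phi|$ the plane is a regular $g$-gon with the zeros as vertices. A half-plane is attached to each side, and an angle $2\pi/g$ is inserted at each vertex. A full turn of $\Lambda$ rotates the gradient of $\operatorname{Re}\Phi$ by $\pi+2\pi/g$.

Segments joining two given sides have directions filling an open interval of length $2\pi/g$. Hence, for an open interval of gradient directions of length $\pi+2\pi/g$, the function $\operatorname{Re}\Phi$ increases along one of these segments. This segment extends canonically through the attached half-planes. Sides that are $l$ steps apart give ends that are $l+1$ steps apart, which proves the first assertion.

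Finally, $\Pi_0$ touches the polygon at one vertex unless it is attached to a side, which happens for $\Lambda<0$. ∎

### 2.2. Wronskians

For a finite marked point $\zeta$, let $y_\zeta$ solve (3) with $y_\zeta(\zeta)=0$ and $hy'_\zeta(\zeta)=1$. For $\zeta=\infty_p$, let $y_\zeta=y_p$ be subdominant in $S_p$ and equal to $1$ at a fixed distant point $x_p$ of the bisector. Put $[\zeta,\zeta']=hW(y_\zeta,y_{\zeta'})$, writing $p$ for $\infty_p$. Then $Z$ is given by $[j,k]=0$.

We use the Liouville–Green theorem [O, Ch. 6]. Along a canonical path there are solutions $q_T^{-1/4}\exp(\pm h^{-1}\int\sqrt{q_T})$, up to a relative error
$$O\Big(h\int|q_T^{-1/4}(q_T^{-1/4})''|\,|dx|\Big),$$
and these formulas may be differentiated. So if $\zeta,\zeta'$ are joined by a canonical path, then
$$[\zeta,\zeta']=c\,b_\zeta b_{\zeta'}\exp\Big(\frac1h\int_\zeta^{\zeta'}\sqrt{q_T}\,dx\Big)(1+O(h)), \tag{4}$$
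uniformly for nearby monic polynomials. Here $c\ne0$ is a constant, and the branch is the one for which $\operatorname{Re}\Phi$ increases. A limit $\infty_p$ in the integral is replaced by $x_p$. The factors are $b_\zeta=q_T(\zeta)^{-1/4}$ and $b_{\infty_p}=q_T(x_p)^{1/4}$, and they cancel in cross-ratios.

A *triangle* around a simple zero $v$ consists of three canonical paths joining marked points $o,\zeta,\zeta'$. We require that the same branch of $\operatorname{Re}\Phi$ increases along both sides leaving a vertex, and that the closed curve is homotopic in $\{q\ne0\}$ to a small loop around $v$. For instance, canonical paths from $v$ to $o,\zeta,\zeta'$ through the three local sectors produce a triangle. By (4), for a holomorphic branch of the logarithm,
$$h\log\frac{[\zeta,\zeta']}{[o,\zeta][o,\zeta']}\longrightarrow-2\int_o^v\sqrt q\,dx. \tag{5}$$

### 2.3. Multiple zeros

For $g\ge2$, let $\psi_p$ be Sibuya's solution of
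$$\psi''=(\xi^g-\mu)\psi \tag{6}$$
subdominant in the $p$-th sector. Put $W_{p,r}(\mu)=W(\psi_p,\psi_r)$, where $1\le r-p\le g+1$.

For adjacent sectors this entire function has no zeros, and it is constant if $g\ge3$. Otherwise it has infinitely many zeros, all but finitely many of them simple. For $g\ge3$ its order is then $\frac12+\frac1g<1$, and its zeros are asymptotic to a ray. Their number in $|\mu|\le t$ is asymptotic to
$$C_g\sin\frac{\pi(r-p-1)}g\;t^{1/2+1/g}. \tag{7}$$
See [Si] and [Sh, Theorem 1.2]. For $g=2$, the function $W_{0,2}$ equals $1/\Gamma(\frac{1-\mu}2)$ up to a zero-free factor.

**Lemma 4.** *We have $W_{p,r}(0)\ne0$. For fixed $l$, the functions $W_{p,p+l}$, $p\in\mathbf Z$, have no common zero.*

*Proof.* We may assume $2\le l\le(g+2)/2$. Put $\phi=\pi l/(g+2)$ and $\mu'=\mu e^{2\pi i(2p+l)/(g+2)}$. On the two bisectors an eigenfunction satisfies $y_{tt}=(t^g-\mu'e^{\pm2i\phi})y$. Multiplying by $\bar y$, integrating and matching at $0$ gives
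$$e^{-i\phi}E_+-\mu'e^{i\phi}N_+=e^{i\phi}E_--\mu'e^{-i\phi}N_-,\qquad E_\pm,N_\pm>0.$$
If $\mu'=0$ or $|\arg\mu'|\le\phi$, the imaginary parts of the two sides have opposite signs. Increasing $p$ by one rotates $\mu'$ by $4\pi/(g+2)\le2\phi$, so this happens for some $p$. ∎

**Lemma 5.** *Let $q_T\to q^0$, where $q^0\sim\beta(x-v)^g$ at $v$. Suppose that (3) converges to (6) in the variable $\xi=(\beta h^{-2})^{1/(g+2)}(x-v)$. Let $\zeta$ be joined to $v$ by a path canonical for $q^0$, arriving inside the $p$-th local sector. Then, locally uniformly in $\xi$ and the parameters,*
$$y_\zeta=\kappa\,(\psi_p+o(1)),\qquad h\log\kappa\to\int_\zeta^v\sqrt{q^0}\,dx,$$
*with $\kappa$ holomorphic in the parameters.*

*Proof.* Stop the path at $|\xi|=K$. On the remaining part $q_T/q^0=1+O(1/K)+o(1)$, so it is canonical for $q_T$. The Liouville–Green error on it is $O(K^{-(g+2)/2})+o(1)$. Thus any normalized limit of $y_\zeta$ has, for all large $K$, asymptotically the logarithmic derivative of the decaying solution. It is therefore a multiple of $\psi_p$. Take $\kappa=y_\zeta/\psi_p$ at the stopping point for one large $K$. ∎

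The main application is to $q^0=x^d+Ax^m$ with $m\ge2$, $\vartheta=\arg A\in\mathbf R$, and
$$\xi=a^{1/(m+2)}z,\qquad \mu=\lambda a^{-2/(m+2)}\ \text{ bounded}. \tag{8}$$
Put $\vartheta_p=\vartheta+2\pi p(m+2)/n$. On the bisector of $S_p$ we have $x^2q^0=|x|^n+|A|e^{i\vartheta_p}|x|^{m+2}$. So the bisector is canonical unless $\vartheta_p$ is an odd multiple of $\pi$. It arrives in the local sector $\nu(p)$, the integer nearest to $\vartheta_p/2\pi$.

The difference $\nu(k)-\nu(j)$ is $\lfloor\sigma\rfloor$ or $\lceil\sigma\rceil$. Every pair with difference $\lceil\sigma\rceil$ occurs for an interval of $\vartheta$.

## 3. Algebraic components

**Proposition 6.** *In case (b) of Theorem 1, the curve $Z$ has exactly one algebraic component. In all other cases it has none.*

*Proof.* Write a branch at infinity of an algebraic component as Puiseux series
$$a=t^{d-m}(A+o(1)),\qquad\lambda=t^d(\Lambda+o(1)),\qquad (A,\Lambda)\ne0.$$
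Let $t\to\infty$ along arbitrary rays, with $T=|t|$. The limits of $q_T$ are $q$ and all its *rotations*, that is, the polynomials with rotated zeros. By (4), no rotation has a canonical path from $\infty_j$ to $\infty_k$.

Rotation by $\theta$ multiplies the periods by $e^{in\theta/2}$. For generic $\theta$ no Stokes line joins two zeros. Hence $q$ has a multiple zero, by Lemma 3(I).

**Case 1: $\Lambda=0$ and $m\ge2$.** If $\mu$ in (8) has a finite limit, Lemma 5 makes it a common zero of all $W_{p,p+\lceil\sigma\rceil}$. This contradicts Lemma 4.

Otherwise $\mu$ grows like a positive power of $a$. Choose $\vartheta$ so that both bisectors are canonical, $\nu(k)\ne\nu(j)$, and the limit of $\xi^m-\mu/|\mu|$ satisfies Lemma 3(I). Take a canonical path for this polynomial between the ends $\nu(j),\nu(k)$, and continue it along the two bisectors. The resulting path is canonical for $q_T$, with Liouville–Green error $O(|\mu|^{-1/2-1/m})+o(1)$. So $\lambda$ is not an eigenvalue, a contradiction.

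**Case 2: $q$ has a non-zero multiple zero, and $d\ne2m$ or $s$ is odd.** After rotation and scaling, $q=1-bx^m+x^d$ has a positive double zero and is non-negative for $x>0$. In particular $0<b\le2$.

Put $l=s-1$, $\phi=\pi l/d$ and $\beta_p=2\pi pm/d$. For every $p$, one of the rotations is, in symmetric position, $-\hat q$, where $\hat q(x)=q(e^{i\pi(2p+l)/d}x)$. On the rays $\arg x=-\phi$ and $\arg x=\phi$, which lie in $S_j$ and $S_k$, we have
$$\hat q=1+|x|^d-b|x|^me^{i\beta},$$
with $\beta=\beta_p$ and $\beta=\beta_{p+l}$ respectively. Thus $\operatorname{Re}\hat q>0$ on such a ray unless $\beta\equiv0\pmod{2\pi}$. For a contradiction, it suffices to find a path from $\infty_j$ to $\infty_k$ with $\operatorname{Im}(\sqrt{\hat q}\,dx)>0$.

The angle $\beta_p$ runs through all multiples of $2\pi/d'$. If $\beta_l\not\equiv0,-2\pi/d'$, we can choose $\beta_p\in(0,\pi]$ and $\beta_{p+l}\in[\pi,2\pi)$ modulo $2\pi$. Then the two rays form the required path.

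Otherwise we can choose both angles in $[\pi/2,3\pi/2]$, since the case $d'=2$ with $l$ odd is excluded. If $\phi\ge\pi/4$, the two rays work again.

If $\phi<\pi/4$, put $\chi=\pi-\beta_{p+l}$ and start from the point $e^{-\phi}$ along the spiral
$$x=e^{i\phi+(1+i)\eta/d},\quad \eta\ge-d\phi,\qquad \hat q=1+e^{(1+i)\eta}+be^{(1+i)\eta m/d-i\chi}.$$
For $y\le0$ we have $e^y\cos(y-\chi)\ge-e^{\chi-3\pi/4}/\sqrt2$. Hence $\operatorname{Re}\hat q>1-0.07-0.66>0$ for $\eta\le0$.

If $\chi\le0$, leave the spiral radially at $\eta=0$. If $\chi>0$, then $\operatorname{Re}\hat q>0$ up to $\eta=\pi/2$, and we leave radially there. At that point
$$\operatorname{Im}\hat q\ge e^{\pi/2}-2\max_{0\le y\le\pi/2}e^y\cos y>0.$$
In both cases the exit ray lies in $S_k$ and $\operatorname{Im}\hat q\ge0$ on it. So $\arg(\sqrt{\hat q}\,dx)\in(0,\pi)$ throughout. The mirror construction joins $e^{-\phi}$ to $\infty_j$ and completes the path.

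**Case 3: $q$ has a non-zero multiple zero, $d=2m$ and $s$ is even.** Normalize $a=-2t^m$. Put $\epsilon=-(-1)^j$, $R=\epsilon(z^m-t^m)$ and $E=\lambda+t^{2m}=o(t^{2m})$. Then
$$V:=P_\alpha-\lambda=R^2+D,\qquad D=\sum_{p\ne m}\alpha_pz^p-E.$$

Let $v$ be a zero of $R$. Choose $\arg t$ so that the first ray of Case 2 passes through $v$. The second ray then contains no zero. The function $\operatorname{Re}\int R$ increases along both parts of this broken line, from infinity to the saddle point $v$.

Every point of a circle of radius $c|t|$ about $v$, with $c$ small, can therefore be reached canonically from one of the two ends. On this circle the logarithmic derivative of the eigenfunction has the full WKB expansion [F, Ch. 2], with $\sqrt V\sim R$. The argument principle gives an integer $N_v\ge0$, constant for large $|t|$, such that
$$N_v+\frac12\sim\frac1{2\pi i}\oint\Big(\sqrt V+\frac{V''}{48V^{3/2}}+\dots\Big)dz. \tag{9}$$
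The terms are Puiseux series in $t$, so the identities (9) hold for all $v$ simultaneously.

Let $\|D\|=\max_{|z|\le2|t|}|D|$. The first approximation to (9) is
$$D(v)=(2N_v+1)R'(v)+o(\|D\|)+O(t^{-2}).$$
The discrete Fourier coefficients of $v\mapsto D(v)$ are $-E$ and $\alpha_pt^p+\alpha_{m+p}t^{m+p}$ for $1\le p<m$. Hence $\|D\|=O(\max_v|D(v)|)$, and so $\|D\|=O(t^{m-1})$. Thus $\alpha_p=0$ for $p>m$, and
$$2N_v+1=\epsilon\alpha_{m-1}/m-\lim E/R'(v). \tag{10}$$

For $m=2$, adding the two equations gives $\alpha_1=2\epsilon J$ with $J=N_t+N_{-t}+1$.

For $m\ge3$, the right sides of (10) are real and are the vertices of a regular $m$-gon. So the limit is zero and all $N_v$ equal one number $N$. Write $D=(2N+1)R'+D_1$. At $v$ we have
$$2\operatorname{Res}\frac{R'^2}{R^3}=\operatorname{Res}\frac{R''}{R^2}=-\frac{m-1}{v^2R'(v)}.$$
The next approximation to (9) is therefore
$$D_1(v)+\tfrac12N(N+1)(m-1)v^{-2}=o(\|D_1\|+|t|^{-2}).$$
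It follows that $\|D_1\|=O(t^{-2})$, so $D_1=-E$. Since $v^{-2}$ is not the same for all $v$, we get $N=0$. Thus for every $m$ we are in case (b).

It remains to count the components in case (b). The $E$-derivative of each partial sum in (9) is asymptotic to $-1/(2R'(v))$. So $N_v$ determines the Puiseux series $E(t)$.

For $m\ge3$ this series is $E=0$, realized by $y=e^{\int R}$. For $m=2$ there are at most $J$ series. The function $Qe^{\int R}$ is an eigenfunction when $Q$ is a non-zero polynomial with
$$Q''+2RQ'-(J-1)R'Q=-EQ.$$
This operator preserves the polynomials of degree less than $J$. After scaling $z=tx$, its leading part has the eigenfunctions $(x-1)^N(x+1)^{J-1-N}$ with distinct eigenvalues. So all $J$ series belong to elementary eigenfunctions. The curve they form is irreducible by [EG2, Theorem 4]. ∎

## 4. Linking of sheets

### 4.1. Definitions

**Definition 7.** A trinomial $q$ is a *two-term point* if near $q$, for large $T$, the curve $Z$ is given by $e^u=-1$, where $u$ is holomorphic and $hu\to\Omega$. Here $\Omega$ is a period of $\sqrt q\,dx$ that is non-zero and purely imaginary at $q$. The curves $u\in\pi i+2\pi i\mathbf Z$ are the *sheets*.

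The point $q$ is *$r$-linked* if, for any sheets $u=c_T$ approaching $q$ as $T\to\infty$, the sheets $u=c_T$ and $u=c_T+2\pi ir$ eventually lie on the same component.

The period $\Omega$ is homogeneous under scaling, so $d\Omega\ne0$, and the sheets converge to its level curves. These curves and the positive scalings locally fill the hypersurface $\operatorname{Re}\Omega=0$. So sheets can be continued, preserving their order, along any path of two-term points. In particular, the property of being $r$-linked is constant along such a path.

**Definition 8.** A *front* of $q$ is a compact simple arc $\Gamma$, whose endpoints are not zeros of $q$, with two properties. First, a branch of $\Phi$ continued along one side of $\Gamma$, the *inner* side, maps $\Gamma$ monotonically onto a vertical segment. Second, the endpoints are joined to $\infty_j$ and $\infty_k$ by canonical paths leaving on the outer side.

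We choose the branch so that $\operatorname{Re}\Phi$ increases towards $\Gamma$ from the inner side.

### 4.2. Properties of fronts

**Lemma 9.** *Suppose that the zeros on a front of $q$ are simple, and list them in order as $v_1,\dots,v_r$, with $r\ge2$. Then near $q$ the curve $Z$ is given by*
$$1+e^u+\sum_{1<p<r}e^{u_p}=0,\qquad hu\to\Omega,\quad hu_p\to\tau_p\Omega, \tag{11}$$
*where $\Omega=2(\Phi(v_1)-\Phi(v_r))$ and $\tau_p\Omega=2(\Phi(v_1)-\Phi(v_p))$. At $q$ we have $0<\tau_p<1$.*

*Proof.* Take $o$ close to $\Gamma$ on the inner side. For $0<p<r$ take $\zeta_p$ close to the arc $v_pv_{p+1}$ on the outer side, and put $\zeta_0=\infty_j$, $\zeta_r=\infty_k$. Paths running alongside $\Gamma$ join $v_p$ canonically to $o,\zeta_{p-1},\zeta_p$ through its three local sectors. Now apply (5) to the identity
$$\frac{[j,k]}{[o,j][o,k]}=\sum_{p=1}^r\frac{[\zeta_{p-1},\zeta_p]}{[o,\zeta_{p-1}][o,\zeta_p]}.\qquad∎$$

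In symmetric position, let $q_*=1+(-1)^sx^d$. The chord of the polygon in Lemma 3 that joins $e^{\pm i\pi(s-1)/d}$, suitably prolonged, is a front. Its endpoints are joined to infinity along the bisectors. So $q_*$ is a two-term point, and it lies on the exceptional ray.

**Lemma 10.** *Let $C$ be a transcendental component and let $\gamma>0$ be rational. Then $|\lambda|/|a|^\gamma$ has both $0$ and $\infty$ among its limit values at infinity on $C$.*

*Proof.* Write $\gamma=r/p$ and pull $C$ back by $(x,y)\mapsto(x^p,y^r)$. If the assertion fails, the closure of the preimage in $\mathbf P^2$ omits a point of the line at infinity. By the Thullen–Remmert–Stein theorem [RS] this closure is analytic. By Chow's theorem it is algebraic, a contradiction. ∎

**Lemma 11.** *Let $\lambda_N$ be the large eigenvalues for $a=0$, in the order of the sheets. Every transcendental component contains infinitely many points $(0,\lambda_N)$. If $q_*$ is $r$-linked, there are at most $r$ transcendental components.*

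*Proof.* By Lemma 10, a transcendental component has points with $T\to\infty$, $|\Lambda|=1$ and $A\to0$. By Lemma 3(II) and (4), these tend to $q_*$. The sheets through them meet $A=0$, because $\partial\Omega/\partial\Lambda\ne0$. If $q_*$ is $r$-linked, the component of $(0,\lambda_N)$ depends only on $N$ modulo $r$ for large $N$. ∎

### 4.3. The linking theorem

We repeatedly use the following consequence of the implicit function theorem. If equations of $Z$ converge to $g=0$, then a compact path in $\{g=0,\ dg\ne0\}$ is approximated by paths in the smooth part of $Z$.

**Theorem 12.** *Let $U$ be a connected open subset of a level curve of $\Omega$, consisting of trinomials with a front through exactly two zeros. Suppose that at uncountably many boundary points of $U$:*

*(I) the limiting front has simple zeros $v_1,\dots,v_r$, $r\ge3$, where $v_1,v_r$ are the original two;*

*(II) the functions $1,\tau_2,\dots,\tau_{r-1}$ are linearly independent over $\mathbf R$.*

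*Then the points of $U$ are 1-linked.*

*Proof.* Normalize $\Omega=2\pi i$ on $U$. Near such a boundary point, $\operatorname{Im}\tau_p>0$ in $U$.

Locally there are only countably many ratios of periods. Discard the critical points of non-trivial integer combinations of the $\tau_p$, and the isolated intersections of the curves $\operatorname{Im}\tau_p=0$. At a remaining boundary point $q^0$ all these curves coincide. The function $t=\tau_2$ is a coordinate on the level curve, and the numbers $\gamma_p=d\tau_p/dt$ are positive and linearly independent over $\mathbf Q$.

For large $T$ use $(u,t)$ as coordinates. Let $u_0\in2\pi i\mathbf Z$ with $hu_0\to2\pi i$. Choose $t_0\to t(q^0)$ so that $\max_p|e^{u_p}|=1$ at $(u_0,t_0)$. Put $u=u_0+w$ and $t=t_0+h\eta/(2\pi i)$. Along a subsequence, (11) converges to
$$g(w,\eta)=1+e^w+\sum_pc_pe^{\tau_pw+\gamma_p\eta}=0,\qquad\max|c_p|=1.$$
Increasing $\operatorname{Im}t$ decreases every $|e^{u_p}|$. So the branches $w\approx\pm\pi i$ for $\operatorname{Re}\eta\ll0$ continue to consecutive sheets over $U$. It suffices to join these two branches in the smooth part of $g=0$.

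Suppose first that all $c_p\le0$, and let $\eta$ be real. On the lines $\operatorname{Im}w=\pm\pi$ we have $\operatorname{Im}g\ne0$, since $0<\tau_p<1$. Zeros cannot escape to $\operatorname{Re}w=\pm\infty$. Hence the strip between the lines contains exactly two zeros for every $\eta$.

These zeros are near $\pm\pi i$ for $\eta\ll0$, and real for $\eta\gg0$. So they meet at a real point. There $\partial g/\partial\eta<0$, so the curve is smooth, and we have the required path.

In general, by Kronecker's theorem, an imaginary shift of $\eta$ brings the $c_p$ arbitrarily close to $-|c_p|$. The path persists under this perturbation. ∎

## 5. Irreducibility of the spectral curve

We now count the transcendental components. There is at least one, since there are infinitely many eigenvalues for $a=0$.

### 5.1. The case $\sigma\le1$ or $m=1$

**Proposition 13.** *If $s\ge3$, and $\sigma\le1$ or $m=1$, there is only one transcendental component.*

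*Proof.* In symmetric position consider $q=1-bx^m+(-1)^sx^d$ with $b\ge0$. The bisectors of $S_j,\dots,S_k$ cut the sector $\Sigma=\{|\arg x|\le\pi s/n\}$ into $s$ parts. On a bisector $x=\rho e^{i\phi}$ with $\phi>0$,
$$x^2q=\rho^n-b\rho^{m+2}e^{i(m+2)\phi}+\rho^2e^{2i\phi}.$$
If $(m+2)\phi<\pi$, this can be real only with the value $\rho^n+\rho^2\sin m\phi/\sin(m+2)\phi>0$. Otherwise its imaginary part is positive for $b>0$. So all these bisectors with $\phi\ne0$ are canonical.

If $s=n/2$, the sides of $\Sigma$ are tangent to a level curve at $0$. In that case we start from a small $b>0$ and move the vertex of $\Sigma$ slightly to the left.

For small $b>0$ each of the $s$ parts contains one zero. Hence $\Sigma$ always contains $s$ zeros, and its two extreme parts always contain one each. Call these $v_-$ and $v_+$.

Near the vertex, the level curves of $\operatorname{Re}\Phi$ join the two sides of $\Sigma$. Raise the level until the curve first meets a zero. This gives a front $\Gamma$, also for nearby trinomials. Its level depends continuously on $q$, and limits of zeros on $\Gamma$ lie on $\Gamma$. It crosses each canonical bisector once. For small $b$ its zeros are exactly $v_\pm$.

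As $b\to\infty$, the level of $\Gamma$ is $O(b^{-1/m})$, where $\Phi(0)=0$, because $q$ has a positive zero of this size. The other small zeros lie outside $\Sigma$. So $v_+$ is large, $\Phi(v_+)\sim\frac2{m+2}\sqrt{-b}\,v_+^{(m+2)/2}$, and $\operatorname{Re}\Phi(v_+)\to+\infty$. Thus $v_\pm$ eventually leave $\Gamma$.

Stop the family just after this first happens. Rescale it to lie on a level curve of $\Omega=2(\Phi(v_-)-\Phi(v_+))$, and let $L$ be a thin connected neighborhood of it in that curve. Let $U$ be the initial component of the subset of $L$ where the zeros on $\Gamma$ are exactly $v_\pm$.

The set $U$ is open and not dense in $L$, so its boundary is uncountable. At a boundary point, $\Gamma$ has additional zeros between $v_-$ and $v_+$. They are simple except at countably many points.

It remains to check (II) of Theorem 12. For small $b$, the integrals of $\sqrt q$ from $0$ to the $s$ zeros in $\Sigma$ are
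$$\sum_{N\ge0}c_Nb^N\omega_p^{Nm+1},\qquad \omega_p=e^{i\pi(2p-s-1)/d},\quad 1\le p\le s,$$
where, with $B$ the beta function,
$$c_N=\frac{(-1)^N}d\binom{1/2}N B\Big(\frac{Nm+1}d,\frac32-N\Big).$$
We have $c_N\ne0$ unless $(Nm+1)/d\in\frac12+\mathbf Z$. A linear relation between the integrals therefore gives a polynomial of degree less than $s$ with at least $d'-1$ distinct roots $e^{2\pi iNm/d}$.

If $\sigma\le1$, then $s<d/m\le d'$. If $m=1$, then $s<d=d'$. So the integrals are linearly independent.

The values of $\Phi$ at the zeros on $\Gamma$ are integrals along disjoint arcs from the vertex in $\Sigma$. These arcs extend to a system of $s$ disjoint arcs. Any two such systems are related by braid moves, which act on the integrals by invertible substitutions $(I,I')\mapsto(2I-I',I)$. Hence these values are independent too. By homogeneity this gives (II). Theorem 12 and Lemma 11 finish the proof. ∎

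**Proposition 14.** *If $s=2$, and $\sigma\le1$ or $m=1$, there is only one transcendental component.*

*Proof.* Take $j=-1$, $k=1$. A long arc of $\partial\Pi_0$ is a front. Consider $q=x^d+x^m-c$ with $c$ real. As $c\to-\infty$ this rescales to $q_*$, and the front contains two conjugate zeros $v_\pm$. For $c\gg0$ it contains only the positive zero.

It suffices to follow the front to a point where exactly one new simple zero appears, between $v_-$ and $v_+$. Indeed, $\tau_2$ is then non-constant, so Theorem 12 applies along the curve $\operatorname{Im}\tau_2=0$.

For $d=3$ this is clear, since there is only one further zero and it is real. In the remaining cases $\sigma\le1$, so $2m+2\le d$.

For $c<0$, the rays $\arg x=\pm2\pi/n$ are canonical, since $x^2q$ is not real on them. The level curves that fill $\Pi_0$ are asymptotic to the directions $\pm\pi/n$, and cannot first touch these rays. So $\Pi_0$ lies between the rays, where the only zeros are $v_\pm$.

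For $c>0$, consider the ray $x=\rho e^{2\pi i/d}$. On it $\arg q$ decreases from $\pi$ to $0$, with negative derivative. Choose $\Phi$ with real part increasing into $\Pi_0$.

At a first contact of a level curve of $\Pi_0$ with this ray, $\operatorname{Re}\Phi$ would have a local maximum along the ray, and $\arg(x\sqrt q)=\pi/2$. But then $\partial_\rho^2\operatorname{Re}\Phi=-\frac12|\sqrt q|\,\partial_\rho\arg q>0$. So $\Pi_0$ lies in $|\arg x|\le2\pi/d$. By the argument principle this sector contains only $v_\pm$ and the positive zero $v_0$.

At $c=0$ we have $v_\pm=e^{\pm i\pi/(d-m)}$, and $\Phi(v_\pm)-\Phi(0)$ has argument $\pm\frac{\pi(m+2)}{2(d-m)}$. If $\sigma<1$, the origin is therefore not on the front, and $v_0$ joins it at some $c>0$. If $\sigma=1$ and $m=1$, the simple zero $0$ joins it at $c=0$.

Let finally $\sigma=1$ and $m\ge2$. Near $c=0$ the level curve of $\Omega$ is $q=x^d+A(c)x^m-c$, where $A$ is holomorphic, real for real $c$, and $A(0)=1$.

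For small $c$ with $|\arg(-c)|$ small, the rays $\arg x=\pm2\pi/n$ are still canonical, because $\operatorname{Im}A=O(\operatorname{Im}c)$. So the front contains exactly $v_\pm$. For small $c>0$ it does not contain $v_\pm$: by Fatou's lemma $\int_{v_0}^1q^{-1/2}dx\to+\infty$, so the $c$-derivative of $\operatorname{Re}(\Phi(v_0)-\Phi(v_\pm))$ tends to $+\infty$.

Hence, as $c$ goes around a small circle, new zeros appear on the front at a point where $\arg c$ is bounded away from $\pi$. They are close to $0$, so they lie between $v_-$ and $v_+$. Rescaling $x$ by $|c|^{1/m}$ and applying Lemma 3(II) shows that there is only one. ∎

### 5.2. The case $\sigma>1$ and $m\ge2$

We call the problem *central* if $d$ and $m$ are even and $s=n/2$.

**Proposition 15.** *If $\sigma>1$, $m\ge2$ and the problem is not central, there is only one transcendental component.*

*Proof.* Use the notation (8). Call $\vartheta$ *critical* if $\vartheta_j$ or $\vartheta_k$ is an odd multiple of $\pi$. For non-critical $\vartheta$, the equation of $Z$ converges to $W_{\nu(j),\nu(k)}(\mu)=0$, by Lemma 5.

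Fix a maximal non-critical interval $\mathcal I$ on which $\nu(k)-\nu(j)=\lceil\sigma\rceil$. This difference lies between $2$ and $m$. Fix a large simple zero $\mu_1$ of the corresponding Wronskian. The branch $\mu(a)\to\mu_1$ lies on a component $C_0$. Modulo $2\pi$, every critical value is an endpoint of $\mathcal I$.

Suppose that $\vartheta_j$ is near $(2p+1)\pi$. Then $\nu(j-1)=p$ and $\nu(j+1)=p+1$. Expressing $y_j$ through $y_{j\pm1}$, we find that it is proportional to
$$(\psi_p+o(1))+X(\psi_{p+1}+o(1)).$$
By (4) and Lemma 5, $h\log X\to\pm2\int_0^v\sqrt{q^0}\,dx$, where $v$ is the simple zero near the bisector of $S_j$. This limit is a non-zero multiple of $A^{n/(2d-2m)}$, and is imaginary at the critical value. Its real part changes from negative to positive as $\vartheta$ increases. Thus $(\log X,\mu)$ are coordinates. We define $X'$ in the same way for $y_k$.

Let $C$ be a transcendental component. By Lemma 10 it has points with $a\to\infty$ and $\mu\to0$. By Lemma 4 we may assume that $\vartheta$ tends to an endpoint of $\mathcal I$. We show that $C=C_0$.

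**Case 1: $\sigma$ is not an integer.** Only one of $\vartheta_j,\vartheta_k$ is critical, say the first. The equation of $Z$ converges to
$$W_{p,r}(\mu)+XW_{p+1,r}(\mu)=0.$$
The two Wronskians have no common zero and do not vanish at $0$. So the limit curve is a graph over the $\mu$-plane. Follow it from $0$ to a point close to $\mu_1$. There $X$ is small or large, according to the side on which $\mathcal I$ lies. Moving $\vartheta$ into $\mathcal I$, we arrive at the branch that defines $C_0$.

**Case 2: $\sigma$ is an integer.** Then $2\le\sigma<(m+2)/2$, so $m\ge3$. With $r=p+\sigma$, the equation of $Z$ is, up to errors $o(1)$ in the Wronskians,
$$W_{p,r}+XW_{p+1,r}+X'W_{p,r+1}+XX'W_{p+1,r+1}=0.$$
Both adjacent intervals are translates of $\mathcal I$.

The functions $h\log X$ and $h\log X'$ have the same limit. Moreover, at fixed $a$, the $\mu$-derivatives of $\log X$ and $\log X'$ tend to zero. Indeed, for $m\ge3$ the normalization of $\psi_p$ at infinity does not depend on $\mu$, and the part $|\xi|\ge K$ of the path in Lemma 5 contributes $O(K^{1-m/2})$ for every $K$. The factors (4) contribute $O(h^{(m-2)/(m+2)})$. So $\log(X'/X)$ is asymptotically constant on sets of bounded diameter in $(\log X,\mu)$.

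Pass to a subsequence along which $X$ and $X'$ converge in $\mathbf P^1$. By Lemma 4, at least one limit is finite and non-zero. If the other is $0$ or $\infty$, two terms survive. One of them involves $W_{p,r}$ or $W_{p+1,r+1}$ respectively, and we conclude as in Case 1.

Otherwise the limit equation is quadratic in $X$, with $X'=cX$ and $c\ne0$. By the Plücker identity its discriminant is
$$D^2-4cW_{p,p+1}W_{r,r+1},\qquad D=W_{p+1,r}-cW_{p,r+1}.$$
Suppose that this equals $G^2$ with $G$ entire. Then $D\pm G$ are zero-free and of order less than one, so $D$ is constant. Hence $W_{p+1,r}$ and $W_{p,r+1}$ have the same growth. By (7), $\sin\frac{\pi(\sigma-2)}m=\sin\frac{\pi\sigma}m$, which forces $\sigma=(m+2)/2$, a contradiction.

So the limit curve is irreducible. Through its smooth part we can reach a point with $\mu$ close to $\mu_1$ and $X$ small. Again $C=C_0$. ∎

### 5.3. The central case

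**Proposition 16.** *A central problem has at most two transcendental components. It has only one if $\alpha_p\ne0$ for some odd $p$.*

*Proof.* Take $j=0$, $k=n/2$.

**Step 1: a path from $q_*$.** For $A\ge0$ and $\Lambda>0$, the segment between the real zeros $\pm v$, slightly prolonged along Stokes lines, is a front. Go in this way from $A=0$ to $A=1$ with $\Lambda$ small.

Next let $A=e^{i\vartheta}$, and adjust $\arg\Lambda$ so that $\pm v$ remain joined by a Stokes line. Near the origin $q$ rescales to a polynomial close to $\xi^m-1$, with $v$ close to $1$. While $\vartheta<\pi$ stays away from $\pi$, the bisectors of $S_0,S_k$ arrive in the local sectors $0$ and $m/2+1$. So we still have a front with two zeros.

For $\vartheta$ near $\pi$, the bisectors of $S_{-1},S_1,S_{k+1}$ arrive in the local sectors $0,1,m/2+2$. These ends of $\xi^m-1$ are reached canonically from $\xi=1$ through its three local sectors. Thus $(-1,1,k+1)$ is a triangle around $v$. Also $(-1,0,1)$ is a triangle around the zero $v_1\approx1$. Adding $k$ to the indices gives triangles around $-v$ and $-v_1$. Put
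$$X=\frac{[-1,0][1,k+1]}{[0,1][-1,k+1]},\qquad e^u=-\frac{[-1,1][k-1,k+1]}{[-1,k+1][k-1,1]}.$$
Let $X'$ be obtained from $X$ by adding $k$ to the indices. Equivalently, $X'$ is the value of $X$ for $q_T(-x)$. The Plücker identities turn $[0,k]=0$ into
$$e^u+(1+X)(1+X')=0. \tag{12}$$

By (5), $hu\to\Omega=\pm2\int_{-v}^v\sqrt q\,dx$. Both $h\log X$ and $h\log X'$ tend to $\Omega_1=\pm2\int_v^{v_1}\sqrt q\,dx$. As $\vartheta$ passes through a neighborhood of $\pi$, $\operatorname{Re}\Omega_1$ changes from negative to positive. While it is negative we are at two-term points.

On the level curve of $\Omega$ we therefore reach an arc where $\operatorname{Re}\Omega_1=0$. At a generic point $q^0$ of this arc, $u$ and $w=\log X$ are coordinates.

**Step 2: the limit curve.** Put $\delta=\log X'-\log X$. Since $h\delta\to0$, the derivatives of $\delta$ in $(u,w)$ tend to zero. Center the coordinates at points tending to $q^0$ where $\max(|X|,|X'|)=1$. After passing to a subsequence, and exchanging $X$ and $X'$ if necessary, (12) converges to
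$$e^u+(1+e^w)(1+ce^w)=0,\qquad|c|\le1.$$
Start from $\operatorname{Re}w\ll0$, go around $w=\pi i$, and return. This changes $u$ by $2\pi i$ if $c\ne1$, and by $4\pi i$ if $c=1$.

So $q_*$ is 2-linked, and Lemma 11 gives the first assertion. For the second, it now suffices to connect two consecutive sheets along one sequence $T\to\infty$.

**Step 3: a criterion.** Suppose that near $q^0$
$$\delta=2\pi iJ+T^\gamma(f(q)+o(1)),\qquad J\in\mathbf Z,\quad f\not\equiv0, \tag{13}$$
where $f$ is not a constant in $2\pi i\mathbf Z$ if $\gamma=0$. We claim that consecutive sheets can then be connected. We may assume $f(q^0)\notin2\pi i\mathbf Z$ if $\gamma=0$, and $f(q^0)\ne0$ otherwise.

If $\gamma\ge0$, choose the centers continuously in $T$. Then $e^\delta$ does not tend to $1$, so $c\ne1$ for some subsequence.

If $\gamma<0$, put $\delta_0=T^\gamma f(q^0)$. Let $w$ go around $\pi i$ at distance $|\delta_0|/2$, staying at distance at least $|\delta_0|/3$ from $\pi i-\delta_0$. Along this loop solve
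$$u=\pi i+\log(1+e^w)+\log(1+e^{w+\delta}).$$
For $u=O(\log T)$ we have $\delta-2\pi iJ=\delta_0(1+o(1))$ and $\partial\delta/\partial u=O(h\delta_0)$. So the right side is $O(\log T)$, and its $u$-derivative is $O(h)$. By contraction, the solution continues along the loop. It returns on the next sheet, which proves the claim.

**Step 4: when the criterion holds.** Let $p$ be the largest odd index with $\alpha_p\ne0$. The error in (4) is holomorphic in the coefficients, so Cauchy's estimate gives
$$\delta=\frac1h\oint\Big(\sqrt{q_T(-x)}-\sqrt{q_T(x)}\Big)dx+O(hT^{p-d}), \tag{14}$$
where the cycle surrounds $v$ and $v_1$. The leading term is $-\alpha_pT^{p+1-d/2}\oint x^pq^{-1/2}dx$.

Continue this integral to $A=-1$, $\Lambda<0$. It becomes $\pm2i$ times the positive integral of $x^p(x^m-x^d+\Lambda)^{-1/2}$ between the two positive zeros. So (13) holds unless $p=d/2-1$.

For $p=d/2-1$, this positive integral tends to $\pi/(d-m)$ as $\Lambda\to0$. It tends to $\pi\sqrt{2/(d(d-m))}$ as the two zeros merge. So it is non-constant unless $d=2m$, in which case it equals $\pi/m$. Hence (13) holds unless $d=2m$, $p=m-1$ and $\alpha_{m-1}\in m\mathbf Z$.

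In that situation suppose that another fixed coefficient is non-zero. The next term of (14) comes from the next odd index $p'$, or from the largest even index $r\ne m$ with $\alpha_r\ne0$. These contribute non-zero multiples of
$$T^{p'+1-m}\oint x^{p'}q^{-1/2}dx\qquad\text{and}\qquad T^{r-2m}\oint x^{m-1+r}q^{-3/2}dx.$$
Both orders exceed that of the error $O(T^{-2m-2})$. They coincide only if $p'=r-m-1$.

Put $y=x^m$, $q=(y-1)^2-E$ and $\beta=r/m\in(0,2)\setminus\{1\}$. Then
$$\frac1{2\pi i}\oint\frac{y^{\beta-2}dy}{q^{1/2}}=1+\frac12\binom{\beta-2}2E+\dots,$$
$$\frac1{2\pi i}\oint\frac{y^\beta dy}{q^{3/2}}=\binom\beta2\Big(1+\frac14\binom{\beta-2}2E+\dots\Big).$$
These functions are non-zero and not proportional. So there is no cancellation, and (13) holds.

**Step 5: the remaining potentials.** We are left with $P_\alpha=z^{2m}+az^m+\alpha z^{m-1}$, where $\alpha\ne0$ is real. Put $a=-2t^m$ and $\lambda=-t^{2m}+t^{m-1}E$.

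For real $a$ the problem is self-adjoint, with simple eigenvalues $\lambda_N(a)$ analytic on $\mathbf R$. By Lemma 11, each transcendental component contains one of them. By the min-max principle, $E$ stays bounded for fixed $N$ as $t\to+\infty$.

At $z=\pm t$ the local equation is (6) with $g=2$ and $\mu=(E\mp\alpha)/m$. Put
$$G(E)=\Gamma\Big(\frac12-\frac{E-\alpha}{2m}\Big)^{-1}\Gamma\Big(\frac12-\frac{E+\alpha}{2m}\Big)^{-1}.$$
We apply Lemma 5 to the four brackets on the right of
$$[0,k][\zeta,-\zeta]=[0,\zeta][k,-\zeta]-[0,-\zeta][k,\zeta].$$

For $0\le\arg t<\pi/n$, take $\zeta$ at $z=-t/2$. The second product has an exponentially smaller prefactor, and the equation of $Z$ converges to $G(E)=0$.

For $\arg t$ near $\pi/n$, take $\zeta$ at $z=i\varepsilon t$ with $\varepsilon>0$ small. The brackets in the first product then involve opposite local sectors, and those in the second involve adjacent ones. The equation becomes
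$$G(E)+o(1)=e^w,\qquad w\sim-4t^{m+1}\int_0^1(1-x^m)\,dx,$$
and $(w,E)$ are coordinates.

Take any two eigenvalues at a large $t>0$, and increase $\arg t$ until $|e^w|$ reaches a small fixed value. Neither eigenvalue can cross a large fixed circle $|E|=\text{const}$ on which $G\ne0$. So both arrive near the curve $e^w=G(E)$. This curve is smooth. It is connected, because $G$ has a simple zero at $E=m-|\alpha|$. Hence the two eigenvalues lie on the same component. ∎

### 5.4. Proofs of the main results

*Proof of Theorem 1.* Propositions 13–16 show that there is exactly one transcendental component outside case (a), and at most two in case (a). In case (a) every eigenfunction is even or odd, which splits $Z$ into two disjoint non-empty analytic sets. Proposition 6 adds one algebraic component in case (b), and none otherwise. The two cases are disjoint, since the potentials in (b) contain both $z^m$ and $z^{m-1}$. ∎

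*Proof of Corollary 2.* Over a bounded set of parameters, all but finitely many eigenvalues are simple and holomorphic, and the others stay bounded, see [Sh, Theorem 1.2] and [EG1, Theorem 2]. So each component of the spectral locus projects onto the parameter space.

Choose a free index $m\ne d/2$, and give the other free coefficients non-zero values. By Theorem 1, the resulting curve $Z$ has only transcendental components. There are two in the even case with $S_k=-S_j$, and one otherwise.

Each component of the spectral locus contains a component of $Z$. Two different components cannot contain the same one, because by Lemma 11 it passes through simple eigenvalues, where the locus is smooth. This gives the upper bounds. In the even case, parity shows that there are two components. ∎

## References

[A] P. Alexandersson, *On eigenvalues of the Schrödinger operator with an even complex-valued polynomial potential*, arXiv:1104.0593.

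[AG] P. Alexandersson and A. Gabrielov, *On eigenvalues of the Schrödinger operator with a complex-valued polynomial potential*, arXiv:1011.5833.

[BB] C. M. Bender and S. Boettcher, *Quasi-exactly solvable quartic potential*, J. Phys. A 31 (1998).

[BW] C. M. Bender and T. T. Wu, *Anharmonic oscillator*, Phys. Rev. 184 (1969), 1231–1260.

[DDP] E. Delabaere, H. Dillinger and F. Pham, *Exact semiclassical expansions for one-dimensional quantum oscillators*, J. Math. Phys. 38 (1997), 6126–6184.

[EG1] A. Eremenko and A. Gabrielov, *Analytic continuation of eigenvalues of a quartic oscillator*, Comm. Math. Phys. 287 (2009); arXiv:0802.1461.

[EG2] A. Eremenko and A. Gabrielov, *Irreducibility of some spectral determinants*, arXiv:0904.1714.

[EG3] A. Eremenko and A. Gabrielov, *Singular perturbation of polynomial potentials in the complex domain with applications to PT-symmetric families*, arXiv:1005.1696.

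[EG4] A. Eremenko and A. Gabrielov, *Spectral loci of Sturm–Liouville operators with polynomial potentials*, arXiv:1309.7404.

[F] M. V. Fedoryuk, *Asymptotic Analysis*, Springer, 1993.

[GMN] D. Gaiotto, G. Moore and A. Neitzke, *Wall-crossing, Hitchin systems, and the WKB approximation*, Adv. Math. 234 (2013).

[KT] H. Knörrer and E. Trubowitz, *A directional compactification of the complex Bloch variety*, Comment. Math. Helv. 65 (1990).

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[RS] R. Remmert and K. Stein, *Über die wesentlichen Singularitäten analytischer Mengen*, Math. Ann. 126 (1953).

[Sh] K. C. Shin, *Schrödinger type eigenvalue problems with polynomial potentials: asymptotics of eigenvalues*, arXiv:math/0411143.

[Si] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland, 1975.
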